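# $d_{xy}$-density wave from Friedel oscillations in fermion-fermion mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show analytically that on-site repulsion in a Fermi-Fermi mixture can make a $d_{xy}$-density wave the leading instability. The ordering species is heavy, half-filled, and has anisotropic hopping on a square lattice. A light species mediates its interactions. In a controlled weak-coupling limit, all pairing and density-wave couplings are eigenvalues of Fermi-surface operators, which we compare without discretization or truncation. The $d_{xy}$ wave wins when the chemical potential of the light species lies slightly above $-2t_c$. Slightly below this value, a Kohn anomaly selects a staggered current wave instead, and we obtain the splitting in closed form. For a spin-polarized heavy species, no interaction ratio needs tuning. We also show that on the isotropic lattice with both species near half-filling, where this order was previously predicted, the mediated $d_{xy}$ coupling is repulsive at leading order.

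## I. Introduction

Quantum degenerate Fermi-Fermi mixtures have been realized with Li-K and Li-Yb atoms [1], and interactions mediated by a Fermi sea have been observed [2]. Such systems may host density waves with nonzero angular momentum [3]. Unconventional density waves and their competition with pairing have been studied for quasi-one-dimensional conductors [4] and dipolar fermions [5], starting from non-local interactions. Fermion-mediated orders have been studied in chains and ladders [6]. More recently, a Kohn-Luttinger-like mechanism at large flavor number was found to give $p$-wave density waves in the square-lattice Hubbard model, and bond and current waves were analyzed on hexagonal lattices [7].

The closest work is that of Lai, Huang, Campbell and Tsai [8], which builds on Ref. [9]. Using a numerical functional renormalization group (RG) and a four-patch argument, they predicted a $d_{xy}$ charge-density wave (CDW) when one species is half-filled and the other slightly doped. We know of no controlled derivation of this order in a mixture with on-site interactions.

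In this paper we give one. We use the Hamiltonian of Ref. [8] with general hoppings, $H=H_t^c+H_t^f+H_{\rm int}$, where

$$
\begin{aligned}
H_t^c&=-t_c\sum_{\mathbf r,\alpha}\big(c^\dagger_{\mathbf r+\hat x,\alpha}c_{\mathbf r\alpha}+c^\dagger_{\mathbf r+\hat y,\alpha}c_{\mathbf r\alpha}+{\rm H.c.}\big)-\mu_c\sum_{\mathbf r}n_{c\mathbf r},\\
H_t^f&=-t_f\sum_{\mathbf r,\alpha}\big(f^\dagger_{\mathbf r+\hat x,\alpha}f_{\mathbf r\alpha}+\eta f^\dagger_{\mathbf r+\hat y,\alpha}f_{\mathbf r\alpha}+{\rm H.c.}\big)-\mu_f\sum_{\mathbf r}n_{f\mathbf r},\\
H_{\rm int}&=\sum_{\mathbf r}\big(U_{cc}n_{c\mathbf r\uparrow}n_{c\mathbf r\downarrow}+U_{ff}n_{f\mathbf r\uparrow}n_{f\mathbf r\downarrow}+U_{cf}n_{c\mathbf r}n_{f\mathbf r}\big).
\end{aligned}\tag{1}
$$

The $c$-fermions have two spin states. The $f$-fermions have $N=1$ or $2$ spin states and are half-filled. We absorb Hartree shifts into the chemical potentials and set $U_{cc}=0$. With $\mathbf Q=(\pi,\pi)$, the order parameter of each spin component is

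$$
O_d=\sum_{\mathbf k}\sin k_x\sin k_y\,f^\dagger_{\mathbf k+\mathbf Q}f_{\mathbf k}
=-\frac14\sum_{\mathbf r}(-1)^{x+y}\sum_{i,j=\pm1}ij\,f^\dagger_{\mathbf r}f_{\mathbf r+(i,j)} .\tag{2}
$$

It describes a checkerboard pattern of diagonal bonds. Its closest competitor $O_p$, with form factor $\sin k_x\cos k_y$, carries staggered currents on the same bonds.

We find $d_{xy}$ order far from half-filling of the $c$-fermions, near $\mu_c=-2t_c$, or about $0.37$ atoms per site. There the Friedel oscillations make the mediated interaction repulsive between diagonally displaced sites, and exchange turns this repulsion into bond order.

Section II reduces the problem to an eigenvalue problem by the standard perturbative RG. This step is controlled by small parameters, but it is not a mathematical construction of long-range order. Section III states the phase diagram, proves the eigenvalue comparisons, and revisits the mechanism of Ref. [8]. Section IV discusses experiments, and Sec. V concludes.

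## II. The Renormalization Group for a heavy and a light species

We first let $t_c/t_f\to\infty$ at fixed $g=2U_{cf}^2/t_c$. On integrating out the $c$-fermions, the $n$-body term is of order $g(U_{cf}/t_c)^{n-2}$, and retardation sets in at frequencies of order $t_c$. Only an instantaneous two-body interaction survives:

$$
W(\mathbf q)=U_{ff}-g\chi(\mathbf q),\qquad
\chi(\mathbf q)=\int\frac{d^2k}{(2\pi)^2}\frac{n_F(\xi_{\mathbf k})-n_F(\xi_{\mathbf k+\mathbf q})}{\xi_{\mathbf k+\mathbf q}-\xi_{\mathbf k}} .\tag{3}
$$

Here $\xi_{\mathbf k}=-2\cos k_x-2\cos k_y-\mu_c/t_c$, and $\chi$ is evaluated at zero temperature. Any ordering of the $c$-fermions on scales below $t_f$ leaves Eq. (3) unchanged in this limit. The resulting Hamiltonian is particle-hole symmetric, so the $f$ Fermi surface (FS) stays nested to all orders in $W$.

We next take weak coupling at fixed $0<\eta<1$, with

$$
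\lambda_0=\frac{g}{4\pi t_f}=\frac{U_{cf}^2}{2\pi t_ct_f}\to0,\qquad u=\frac{2U_{ff}}{g}=\frac{U_{ff}t_c}{U_{cf}^2}\ \ \text{fixed}.
$$

The FS has two branches, $\mathbf k=(\pm\kappa,k)$, where

$$
\kappa=\pi/2+\beta,\qquad \beta=\arcsin(\eta\cos k).
$$

Each branch carries the density of states $d\nu=dk/(8\pi^2t_f\sin\kappa)$. There are no van Hove points and no flat segments, which is why Shankar used this geometry to study nesting [10].

Only two loops are then logarithmically divergent: the Cooper loop at zero total momentum and the particle-hole loop at transfer $\mathbf Q$. A loop inserted in a crossed channel has an integrable singularity in the FS momenta and gives no additional logarithm. To leading order, the superconducting (SC), spin-density-wave (SDW) and CDW amplitudes therefore flow independently [10,11]:

$$
\partial_\ell\mathcal V(\mathbf k,\mathbf p)=-\oint d\nu(\mathbf k')\,\mathcal V(\mathbf k,\mathbf k')\mathcal V(\mathbf k',\mathbf p),\qquad \ell=\ln(t_f/\Lambda),\tag{4}
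$$

where $\Lambda$ is the running cutoff. The initial values are

$$
\mathcal V_{SC}=W(\mathbf k-\mathbf p),\qquad
\mathcal V_{SDW}=-W(\mathbf k-\mathbf p),\qquad
\mathcal V_{CDW}=NW(\mathbf Q)-W(\mathbf k-\mathbf p).\tag{5}
$$

For $N=1$ there is no SDW channel, pairing has odd parity, and $U_{ff}$ drops out.

An eigenvalue $-\lambda<0$ of Eq. (5) diverges at $\ell=1/\lambda$. We call $\lambda$ the attraction in that channel. The omitted diagrams change it by $O(\lambda_0^2)$, so the largest attraction determines the leading instability.

We will need $\chi$ at long distances. For $\mu_c$ near $-2t_c$, the $c$ FS is smooth and strictly convex. Let $\mathbf k_{\mathbf r}$ be the point where its velocity is parallel to $\mathbf r$, with speed $v$ and radius of curvature $R$. For $\omega>0$, stationary phase gives the squared propagator

$$
G(\mathbf r,i\omega)^2\simeq \frac{iR}{2\pi v^2r}\,e^{2i\mathbf k_{\mathbf r}\cdot\mathbf r-2\omega r/v},
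$$

with relative corrections $O(1/r)$ at the contributing frequencies $\omega\sim1/r$. Using $\chi(\mathbf r)=-\pi^{-1}{\rm Re}\int_0^\infty G^2d\omega$, we recover the standard Friedel form [12]

$$
\chi(\mathbf r)=\frac{R\,\sin(2\mathbf k_{\mathbf r}\cdot\mathbf r)}{4\pi^2v\,r^2}+O(r^{-3}),
$$

uniformly in direction and in $\mu_c$.

On the $x$ axis, $R=v/2$ and the Fermi momentum $k_F$ obeys

$$
2k_F=\pi+\delta,\qquad \sin(\delta/2)=1+\mu_c/2t_c .\tag{6}
$$

Near this axis, $\mathbf k_{\mathbf r}\cdot\mathbf r=k_F|x|+O(y^2/|x|)$. Writing $\chi_{xy}$ for $\chi(\mathbf r)$, we obtain

$$
|\chi_{xy}|\le\frac{C}{1+x^2+y^2},\qquad
\left|\chi_{xy}-\frac{(-1)^x\sin(\delta|x|)}{8\pi^2x^2}\right|\le C\,\frac{1+y^2}{|x|^3}\quad(x\ne0).\tag{7}
$$

For $y^2>|x|$, the second bound follows from the first. Throughout, $C$ denotes constants independent of $\eta$ and $\delta$.

## III. Results

Define the Fourier coefficients at $\delta=0$,

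$$
A_y=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\chi(0,q)\cos yq,\qquad
B_y=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\chi(\pi,q)\cos yq .
$$

Set $b=B_1-A_1$, $u_\pm=A_0+B_0\pm b$ and $L=\ln(1/\eta)$. For $N=2$, fix $u\neq u_\pm$.

Our main result is that there are constants $\eta_0,C_0>0$ for which the following holds whenever

$$
0<\eta<\eta_0,\qquad C_0\,\eta^2L\le|\delta|\le\frac1{C_0L}.\tag{8}
$$

1. For $N=1$ and $\delta>0$, the unique leading instability is the $d_{xy}$-CDW. Its attraction is $\lambda_d=\lambda_0[b+o(1)]$ as $\eta\to0$, with $b>0.029$.
2. For $N=2$ and $\delta>0$, the leading instability is $s$-wave pairing for $u<u_-$, the $d_{xy}$-density wave for $u_-<u<u_+$, and the conventional SDW for $u>u_+$. The middle interval contains $0.215\le u\le0.26$. In it, the charge and spin versions of the $d_{xy}$ wave are degenerate at this order.
3. For $\delta<0$, the same statements hold with the current wave $O_p$ in place of $O_d$.

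The proof has three steps. We diagonalize the kernel at $\eta=0$, show that $O_d$ and $O_p$ beat all other channels by a finite margin, and then compute their splitting.

### A. A Two-Branch Model

Let $K$ be the operator with kernel $W(\mathbf k-\mathbf p)$ and measure $d\nu$. It splits into parts $K^\pm$ that are even and odd under exchange of the branches. After absorbing $(\sin\kappa)^{-1/2}$ into the form factors, these act on $L^2(dk/2\pi)$, and

$$
K^-=2\lambda_0\sum_{x\in\mathbb Z}S_xT_xS_x,\qquad
S_x=\frac{\sin x\kappa}{\sqrt{\sin\kappa}},\qquad
T_xe^{iyk}=\Big(\frac u2\delta_{x0}\delta_{y0}-\chi_{xy}\Big)e^{iyk}.\tag{9}
$$

For $K^+$, replace $\sin x\kappa$ by $\cos x\kappa$.

At $\eta=0$ the functions $S_x$ are constants, so $e^{iyk}$ are exact eigenfunctions. We use this point only to expand the kernel, since the RG is always run at $\eta>0$. At $\eta=\delta=0$, the density-wave attractions are as follows, with $\chi_Q=\chi(\mathbf Q)$.

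| Form factor | Channel | $\lambda/\lambda_0$ |
|---|---|---|
| ${\rm sgn}(k_x)\,e^{iyk}$ | CDW, SDW | $B_y-A_y$ |
| $e^{iyk}$, $y\neq0$ | CDW, SDW | $-A_y-B_y$ |
| $1$ | SDW | $u-A_0-B_0$ |
| $1$ | CDW | $u-A_0-B_0-N(u-2\chi_Q)$ |

The pairing attractions are the negatives of the first three rows. The level $b$ occurs in the first row at $y=\pm1$. Its real eigenfunctions are

$$
\psi_d=\sqrt2\sin k,\qquad\psi_p=\sqrt2\cos k,
$$

which represent $O_d$ and $O_p$.

This spectrum is stable. By Eq. (7), $\|T_x\|\le C/(1+x^2)$. Turning on $\eta$ changes $S_xT_xS_x$ by at most $C\|T_x\|\min\{1,(1+x^2)\eta^2\}$, and likewise for $K^+$. Summing over $x$ gives

$$
\|K^\pm(\eta,\delta)-K^\pm(0,\delta)\|\le C\lambda_0\eta .\tag{10}
$$

Each $\chi_{xy}$ is continuous in $\delta$, so the uniform bound (7) also makes $K^\pm(0,\delta)$ norm-continuous. The rank-one term $NW(\mathbf Q)$ is continuous as well. Hence a level that leads the table by a finite margin keeps its lead for small $\eta$ and $\delta$.

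### B. Bounds on the Couplings

We now prove

$$
\begin{gathered}
A_0=\tfrac18,\qquad A_1<-0.0099,\qquad |A_y|\le|A_1|\quad(|y|\ge2),\\
0.1078<B_0<0.1179,\qquad B_1>0.0194,\qquad \sup_{|y|\ge2}|B_y|<B_1,\qquad \chi_Q\le\tfrac{\pi}{32}.
\end{gathered}\tag{11}
$$

At $\delta=0$ the $c$ Fermi sea is the region $X+Y>1$, where $X=\cos k_x$ and $Y=\cos k_y$.

*Transfer $q_x=0$.* Each $|k_x|<\pi/2$ defines a chain along $y$ with Fermi momentum $\theta$, where $\cos\theta=1-X$. Its susceptibility is $\mathcal L(\sin\theta,z)/4\pi$, with

$$
z=|\sin(q/2)|,\qquad \mathcal L(S,z)=\frac1z\ln\left|\frac{S+z}{S-z}\right| .
$$

We use two elementary integrals, valid for $0<S\le1$:

$$
\int_0^{\pi/2}\!\mathcal L(S,\sin\vartheta)\,d\vartheta=\frac{\pi^2}2,\qquad
\int_0^{\pi/2}\!\sin^2\!\vartheta\;\mathcal L(S,\sin\vartheta)\,d\vartheta=\pi S .\tag{12}
$$

Both follow by differentiating in $S$, using ${\rm P}\!\int_0^{\pi/2}d\vartheta/(S^2-\sin^2\vartheta)=0$, and fixing the constant at $S\to0$. They give

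$$
A_0=\frac18,\qquad A_0-A_1=\frac1{\pi^2}\int_0^{\pi/2}\sqrt{X(2-X)}\,dk_x .
$$

Concavity gives $\sqrt{2-X}\ge\sqrt2-(\sqrt2-1)X$. The beta integrals of $X^{1/2}$ and $X^{3/2}$ over $[0,\pi/2]$ are $1.1981\ldots$ and $0.8740\ldots$. Thus $A_0-A_1>0.1349$.

To bound the higher harmonics, we show that $\chi(0,q)$ increases on $[0,\pi]$. Changing variables from $k_x$ to $\theta$,

$$
\chi(0,q)=\frac1{4\pi^2}\int_0^{\pi/2}h(\theta)\sin\theta\,\mathcal L(\sin\theta,z)\,d\theta,\qquad h=[\cos\theta\,(2-\cos\theta)]^{-1/2}.
$$

The weight $h$ is increasing, so it is a positive superposition of step functions supported on $\theta>\theta_0$. It suffices to treat one step.

The function $\mathcal L(S,z)$ increases with $z$ for $z<S$ and decreases for $z>S$. For $z<\sin\theta_0$, the integral over $\theta>\theta_0$ therefore increases with $z$. For $z>\sin\theta_0$, the second identity in Eq. (12) shows that it equals $\pi$ minus the integral over $\theta<\theta_0$, so it again increases. Integration by parts now gives

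$$
A_y=-\frac1{\pi y}\int_0^\pi\sin(yq)\,d\chi(0,q).
$$

Since $|\sin yq|\le|y|\sin q$, we obtain $|A_y|\le|A_1|$.

*Transfer $q_x=\pi$.* This transfer takes every occupied state out of the Fermi sea, so

$$
\chi(\pi,q)=\int_{\rm sea}\frac{d^2k}{(2\pi)^2}\frac1{\cosh\alpha-\cos(k_y+q)},\qquad\cosh\alpha=2X+Y .\tag{13}
$$

The Fourier coefficients of the integrand are $e^{-|y|\alpha}\cos(yk_y)/\sinh\alpha$. Substitute $Y=1-X+XZ$ with $Z=\cos\vartheta$ and $0\le\vartheta\le\pi/2$. Then $\cosh\alpha=1+X+XZ$ and $|dk_y|/\sinh\alpha=d\vartheta/D$, which gives

$$
B_y=\frac14\left\langle\frac{e^{-|y|\alpha}\cos yk_y}{D}\right\rangle,\qquad D^2=(2+XZ)^2-X^2 .\tag{14}
$$

The brackets denote the uniform average over $(k_x,\vartheta)\in[0,\pi/2]^2$.

We have $3\le D^2\le8$ and $\langle D^2\rangle=15/4+16/\pi^2$. The function $t^{-1/2}$ is convex, so Jensen's inequality bounds $\langle1/D\rangle$ from below and the chord on $[3,8]$ bounds it from above. This yields $0.1078<B_0<0.1179$.

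For $B_1$, we use Hölder's inequality with $e^\alpha\le2\cosh\alpha$ and $D\le2+XZ$:

$$
B_1\ge\frac{\langle Y\rangle^3}{8\,\langle Y\cosh\alpha\rangle\,\langle Y(2+XZ)\rangle}>0.0194 .
$$

The three averages are

$$
\langle Y\rangle=1-\frac2\pi+\frac4{\pi^2},\qquad
\langle Y\cosh\alpha\rangle=\frac34+\frac8{\pi^2},\qquad
\langle Y(2+XZ)\rangle=\frac94-\frac5\pi+\frac{12}{\pi^2}.
$$

For $|y|\ge2$, Eq. (14) gives

$$
4(B_1-|B_y|)\ge\langle w\,(Y-e^{-\alpha})\rangle,\qquad w=e^{-\alpha}/D\in[0.06,\,0.58].
$$

As a function of $\cosh\alpha$, $e^{-\alpha}$ is decreasing and convex, with values $1$ and $2-\sqrt3<0.27$ at $\cosh\alpha=1$ and $2$. Since $\cosh\alpha\ge1+X$, we have $e^{-\alpha}\le1-0.73X$, and hence $Y-e^{-\alpha}\ge X(Z-0.27)$.

The positive part of $Z-0.27$ has $\vartheta$-integral above $0.57$, and the negative part has integral below $0.04$ in magnitude. Because $0.06\times0.57>0.58\times0.04$, the difference $B_1-|B_y|$ has a positive lower bound independent of $y$.

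Finally, at $q=\pi$ the denominator in Eq. (13) is $2(X+Y)\ge2$. Convexity of $\cos\sqrt t$ places the Fermi sea inside the disk of radius $\pi/2$. Thus $\chi_Q\le\pi/32$, which completes Eq. (11).

We can now order the table. Equation (11) gives $b>0.0293$, and the competitors are bounded as follows.

- At $y=0$ in the odd sector, $|B_0-A_0|<0.0172<b$.
- At $y=\pm1$ in the even sector, $|A_1+B_1|<b$, because the two terms have opposite signs.
- For all remaining harmonics, $\sup_{|y|\ge2}(|A_y|+|B_y|)<b$.
- For $N=1$, the conventional CDW has attraction $2\chi_Q-A_0-B_0<0$.
- For $N=2$, the conventional CDW lies below $s$-wave pairing, since their difference is $4\chi_Q-2(A_0+B_0)<0$.

For $N=1$, the level $b$ therefore leads by a finite margin. For $N=2$, it leads exactly when $|u-A_0-B_0|<b$, and $s$-wave pairing or the SDW leads on either side. The bounds give $u_-<0.214$ and $u_+>0.262$.

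### C. Selection of the $d_{xy}$ Symmetry

It remains to split $\psi_d$ from $\psi_p$. We show that, uniformly for small $\delta$,

$$
\lambda_d-\lambda_p=\lambda_0\left[\frac{\eta}{2\pi^2}F\!\left(\frac{\delta}{2\eta}\right)+O(\eta^2L)\right],\tag{15}
$$

where $F$ is odd and

$$
F(s)=\begin{cases}s-\tfrac23s^3,&0\le s\le1,\\[3pt] \tfrac12\zeta-\tfrac16\zeta^3,\quad\zeta=s-\sqrt{s^2-1},&s\ge1.\end{cases}\tag{16}
$$

The two functions have opposite parity under $k\to-k$. Each belongs to a simple isolated eigenvalue in its own sector. By Eq. (10), first-order perturbation theory is then accurate to $O(\lambda_0\eta^2)$:

$$
\lambda_d-\lambda_p=-2\lambda_0\sum_{x\ne0,\,y}\chi_{xy}m_{xy}+O(\lambda_0\eta^2),\qquad
m_{xy}=\big|\widehat{S_x\psi_d}(y)\big|^2-\big|\widehat{S_x\psi_p}(y)\big|^2 .\tag{17}
$$

Hats denote Fourier coefficients in $k$.

The weights satisfy

$$
\sum_y|m_{xy}|\le C,\qquad\sum_y(1+y^2)|m_{xy}|\le Cx^2\eta^2 .\tag{18}
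$$

For odd $x$ with $|x|\eta\le1$, the function $S_x$ differs from $\pm1$ by $O(x^2\eta^2)$, together with its derivative, and a constant $S_x$ gives $m_{xy}=0$. In all other cases $S_x$ and its derivative are $O(|x|\eta)$. Also, $S_x$ is always bounded. Parseval's identity then gives Eq. (18).

Now replace $\chi_{xy}$ in Eq. (17) by the leading term in Eq. (7). The error in the sum is at most

$$
C\eta^2\sum_{1\le|x|\le\eta^{-2}}\frac1{|x|}+C\sum_{|x|>\eta^{-2}}\frac1{x^2}=O(\eta^2L).
$$

The leading term is independent of $y$, so Parseval's identity performs the remaining sum:

$$
\sum_ym_{xy}=-2\int\frac{dk}{2\pi}S_x^2\cos2k=(-1)^x\int\frac{dk}{2\pi}\cos2k\,\cos2x\beta+O(\eta^2).
$$

Therefore

$$
\frac{\lambda_d-\lambda_p}{\lambda_0}=-\frac1{2\pi^2}\int\frac{dk}{2\pi}\cos2k\sum_{x\ge1}\frac{\sin(\delta x)\cos(2\beta x)}{x^2}+O(\eta^2L).
$$

We use the Clausen series

$$
\sum_{x\ge1}\frac{\sin x\theta}{x^2}=\theta-\theta\ln|\theta|+P(\theta),
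$$

where $P$ is analytic near zero. The arguments $\theta=\delta\pm2\beta$ contribute equally. The linear term drops out against $\cos2k$. The contribution of $P$ and the error from replacing $\beta$ by $\eta\cos k$ are both $O(\eta^2)$. This leaves Eq. (15), with

$$
F(s)=\int\frac{dk}{2\pi}\cos2k\,(2s+2\cos k)\ln|2s+2\cos k| .
$$

For $n\ge1$, the average of $\cos nk$ against the logarithm is $(-1)^{n+1}\tau_n/n$. Here $\tau_n=\cos(n\arccos s)$ for $|s|\le1$, and $\tau_n=\zeta^n$ for $s\ge1$. Hence $F=\tau_1-s\tau_2+\tau_3/3$, which is Eq. (16).

For $s>0$, Eq. (16) gives $F(s)\ge\frac16\min(s,1/s)$. In the window (8), the first term of Eq. (15) thus has magnitude at least $C_0\eta^2L/24\pi^2$. For large enough $C_0$ it exceeds the remainder, so $\lambda_d-\lambda_p$ has the sign of $\delta$. Together with Secs. III A and III B, this proves statements 1–3.

For $N=2$, the charge and spin amplitudes differ only by the constant $2W(\mathbf Q)$, which annihilates $d_{xy}$ form factors. This is the degeneracy in statement 2. A small fixed spin dependence of $U_{cf}$ lifts it, because the $\uparrow\uparrow$, $\uparrow\downarrow$ and $\downarrow\downarrow$ attractions scale as $U_{cf\uparrow}^2$, $U_{cf\uparrow}U_{cf\downarrow}$ and $U_{cf\downarrow}^2$. The more strongly coupled component then orders first and produces a net $d_{xy}$-CDW.

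### D. The Vicinity of Half-Filling

We now consider the regime of Ref. [8], with $\eta=1$ and small $\mu_c$. We show that the $U_{cf}^2$ contribution to the $d_{xy}$-CDW coupling is repulsive there and diverges as $\mu_c\to0$. This static second-order vertex does not require a large mass ratio.

The four-patch argument of Ref. [8] keeps one inter-species Umklapp coupling and discards two, because the latter cannot place all momenta on the Fermi surfaces. However, the internal momenta of the $c$ bubble run over the whole zone, and $(\pi,\pi)$ and $(-\pi,\pi)$ are the same lattice momentum. The direct bubble equals $\chi(\mathbf Q)$ for every pair of patches. Neither it nor any chain of such bubbles with on-site vertices has a $d_{xy}$ component.

Only the exchange term $+g\chi(\mathbf k-\mathbf p)$ remains. Parametrize one side of the square FS by $(a,\pi-a)$. Consider a nonzero $d_{xy}$ form factor equal to $\phi(a)\sin a$ on this side, with $\phi\ge0$ bounded. The choice $\sin k_x\sin k_y$ corresponds to $\phi=\sin a$. The projected coupling is a positive multiple of

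$$
\int_0^\pi\!\!\int_0^\pi da\,da'\,\phi(a)\phi(a')\big[\chi(d,d)+\chi(\pi-d,\pi-d)-2\chi(a+a',d)\big],\qquad d=a-a' .\tag{19}
$$

The three terms come from equal, opposite and adjacent sides.

The last term is bounded uniformly in $\mu_c$. The map $(a,a')\mapsto(a+a',d)$ has constant Jacobian and $\chi\ge0$, so this term is at most a constant times the on-site susceptibility $\chi_{00}$. Hilbert's inequality gives $\chi_{00}\le2\pi\int\rho(\epsilon)^2d\epsilon$, which is finite because the $c$ density of states $\rho$ has only a logarithmic singularity.

The first two terms diverge. At $\mu_c=0$ we have $\xi=-4\cos k_+\cos k_-$, with $k_\pm=(k_x\pm k_y)/2$. A transfer $(d,d)$ shifts only $k_+$, so $\chi(d,d)$ contains the divergent factor $\int dk_-/|\cos k_-|$. The Lindhard integrand is nonnegative, and Fatou's lemma shows that Eq. (19) tends to $+\infty$ as $\mu_c\to0$.

Near half-filling, the mediated interaction therefore opposes $d_{xy}$-CDW order at leading order, and the four-patch mechanism does not apply at small coupling. This argument does not determine the phase at intermediate coupling.

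### E. The Critical Temperatures

In the $d_{xy}$ phase, Eq. (4) gives

$$
\ln\frac{t_f}{T_c}=\frac1{\lambda_d}+O(1),\qquad
\lambda_d=\frac{U_{cf}^2}{2\pi t_ct_f}\,[b+o(1)].\tag{20}
$$

The splitting (15) is small, but it enters the exponent. The ratio of $T_c$ to the scale $T_p$ of the current wave obeys

$$
\ln\frac{T_c}{T_p}=\frac{\lambda_d-\lambda_p}{\lambda_d\lambda_p}+O(1),
$$

which diverges as $\lambda_0\to0$ at fixed $\eta$ and $\delta$.

For $N=1$ the order parameter has Ising symmetry, so a transition at nonzero temperature is allowed in two dimensions. The ordered state has uniform site densities, and its gap has nodes at $k_y=0$ and $\pi$.

## IV. Ultracold atom experiments

A natural setting is $^6$Li as the $c$-fermions and spin-polarized $^{40}$K as the $f$-fermions. A species-selective lattice [13] can make the K hopping small and anisotropic. The control parameter is then the Li filling.

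At finite mass ratio, the three-body term breaks particle-hole symmetry at order $U_{cf}^3/t_c^2$, and this energy must stay below $T_c$. The symmetry can instead be made exact by choosing $\mu_{c\uparrow}=-\mu_{c\downarrow}$. At half-filling of the $f$-fermions, the Hamiltonian is then invariant under

$$
f_{\mathbf r\alpha}\to(-1)^{x+y}f^\dagger_{\mathbf r\alpha},\qquad c_{\mathbf r\alpha}\to(-1)^{x+y}c^\dagger_{\mathbf r,-\alpha}.
$$

Since $\chi$ is even in $\mu_c$, this choice leaves Eq. (3) unchanged. At comparable masses one would also have to include the instabilities of the $c$-fermions, which we have not done.

Noise correlations between $\mathbf k$ and $\mathbf k+\mathbf Q$ [14] distinguish the two orders. The signal vanishes at $k_y=0,\pi$ for the $d_{xy}$ wave and at $k_y=\pm\pi/2$ for the current wave. The temperatures in the controlled limit are exponentially small, and we do not claim that they are within present reach.

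## V. Summary and Conclusion

We have derived a $d_{xy}$-density wave from on-site repulsion in a Fermi-Fermi mixture, comparing it with every pairing and density-wave channel in a controlled limit. The order appears just above $\mu_c=-2t_c$ and is separated from a staggered current wave by the scaling function (16). Near half-filling on the isotropic lattice, the mediated $d_{xy}$ coupling is instead repulsive at leading order.

The positive result requires a light mediator and small $\eta$, and we have not evaluated the constants in Eq. (8). It remains open how far the phase extends toward isotropic hopping, and whether the charge or the spin version wins under exact $SU(2)$ symmetry.
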